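\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\Lat}{\mathcal L}
\newcommand{\Sob}{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title{On the multiplicative correlations of the error terms\\
in the divisor problems, and series of Wilton type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
\begin{quote}\footnotesize
Let $\Delta_k$ be the error term in the divisor problem of order $k$. For $1/k+1/l\ge1$ we determine where the function
\[ A_{k,l}(\lambda)=\int_0^\infty\Delta_k(t)\Delta_l(\lambda t)\frac{dt}{t^2} \]
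is differentiable, and we compute its four Dini derivatives everywhere. The case $k=l=1$ is the autocorrelation of the fractional part. There we sharpen a theorem of Balazard and Martin and settle the question of one-sided derivatives that they left open. The case $k=l=2$ is the autocorrelation of Dirichlet's error term. It rests on an estimate for the fourth moment of $\zeta$ with an arbitrary real twist, which we derive from effective equidistribution in a product of two spaces of lattices.
\end{quote}
\begin{center}{\sc Keywords}\end{center}
\begin{quote}\footnotesize
Divisor problem, Autocorrelation, Continued fractions, Twisted fourth moment, Unipotent flows
\end{quote}

\tableofcontents

\section{Introduction}

For integers $k,l\ge1$ and real $t,\lambda>0$, let
\[
\Delta_k(t)=\sum_{n\le t}\tau_k(n)-\Res_{s=1}\frac{\zeta(s)^kt^s}{s},
\qquad
A_{k,l}(\lambda)=\int_0^\infty\Delta_k(t)\Delta_l(\lambda t)\frac{dt}{t^2},
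\]
where $\tau_k(n)$ counts the ordered factorizations of $n$ into $k$ factors. As $\Delta_1(t)=-\{t\}$, the function $A_{1,1}$ is the multiplicative autocorrelation of the fractional part, which B\'aez-Duarte, Balazard, Landreau and Saias \cite{BBLS} studied in connection with Nyman's criterion.

Balazard and Martin \cite{BM} proved that $A_{1,1}$ is differentiable exactly at the irrationals whose convergents $p_j/q_j$ make the series $\sum(-1)^j(\log q_{j+1})/q_j$ converge. This condition goes back to Wilton \cite{Wi}. La Bret\`eche and Tenenbaum \cite{BT2} later gave another proof. We strengthen this theorem and extend it to the range $1/k+1/l\ge1$.

Since $A_{l,k}(\lambda)=\lambda A_{k,l}(1/\lambda)$, we may suppose that $k\ge l$. The range then consists of
\begin{equation}\label{range}
(k,l)=(k,1)\quad(k\ge1)\qquad\text{and}\qquad(k,l)=(2,2).
\end{equation}
For these pairs the integral converges absolutely and is continuous in $\lambda$, by the classical bounds
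\begin{equation}\label{Delta}
\Delta_k(t)\ll t^{1-\eps}\ \ (t\le1),\qquad
\Delta_k(t)\ll t^{1-1/k+\eps},\quad \Delta_2(t)\ll t^{1/3+\eps}\ \ (t\ge1).
\end{equation}

Throughout, $r=p/q$ is a positive rational in lowest terms. We attach to it the weight
\[
\kappa(r)=\lim_{s\to1^+}
\frac{\sum_n\tau_k(qn)\tau_l(pn)n^{-s}}{\sum_n\tau_k(n)\tau_l(n)n^{-s}},
\qquad\text{so that}\qquad 1\le\kappa(r)\le\tau_k(q)\tau_l(p).
\]
Splitting into residue classes in the first case, and using Euler products in the second, one finds
\begin{align}
\kappa(r)&=q^{1-k}\,\#\{(a_1,\dots,a_k)\bmod q:\ q\mid a_1\cdots a_k\}&&(l=1),\label{kappa1}\\
\kappa(r)&=\prod_{\varpi^\nu\|pq}\Big(1+\nu\,\frac{\varpi-1}{\varpi+1}\Big)&&(k=l=2),\notag
\end{align}
where $\varpi$ denotes a prime. For $k=l=1$ we have $\kappa=1$.

\begin{theo}\label{T1}
Let $(k,l)$ be as in \eqref{range}. The function $A_{k,l}$ is differentiable at $\lambda>0$ if and only if $\lambda$ is irrational and the series
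\begin{equation}\label{series}
\sum_{j\ge1}(-1)^j\,\kappa(p_j/q_j)\,\frac{(\log q_{j+1})^{kl}}{q_j}
\end{equation}
converges. At every other point it has no finite right derivative and no finite left derivative, even in the approximate sense.
\end{theo}

An approximate one-sided derivative is a limit of the difference quotient along a set of density $1$ on that side. For $k=l=1$, the last assertion rules out a possibility left open at the end of \cite[\S3.5]{BM}.

The proof goes through a description of all the singularities of $A_{k,l}$. Put
\[
d=kl,\qquad c_{k,1}=\frac1{2\,k!},\qquad c_{2,2}=\frac1{4\pi^2}.
\]
We consider families of real polynomials $Q_r$ with the following property.
\begin{itemize}
\item[(Q)] $Q_r$ has degree $d$ and leading coefficient $c_{k,l}\,\kappa(r)/p$. For each $\eps>0$, its coefficients are $O(q^{-1+\eps})$, uniformly for $r$ in any compact subset of $(0,\infty)$.
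\end{itemize}
Fix an even smooth function $\omega:\R\to[0,1]$, equal to $1$ on $[-\frac18,\frac18]$ and to $0$ outside $[-\frac14,\frac14]$. Such a family defines a function of Wilton type,
\[
\W=\sum_r\phi_r,\qquad
\phi_r(x)=-\sgn(x-r)\,Q_r\Big(\log\frac1{|x-r|}\Big)\,\omega\big(q^3(x-r)\big).
\]

\begin{theo}\label{T2}
Let $(k,l)$ be as in \eqref{range}. Then $A_{k,l}$ is locally absolutely continuous. There are polynomials $Q_r$ satisfying {\rm(Q)} and a continuous function $G$ on $(0,\infty)$ such that $A_{k,l}'=G+\W$ almost everywhere.
\end{theo}

It follows that $A_{k,l}$ has a cusp at each rational:
\begin{equation}\label{cusp}
A_{k,l}(r+h)-A_{k,l}(r)\sim-\frac{c_{k,l}\,\kappa(r)}{p}\,|h|\Big(\log\frac1{|h|}\Big)^{d}\qquad(h\to0).
\end{equation}
At an irrational $\lambda$, put $t_j=\phi_{p_j/q_j}(\lambda)$, with the convention $\phi_0=0$, and
\[
s_J=G(\lambda)+t_0+\dots+t_J.
\]

\begin{theo}\label{T3}
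Let $(k,l)$ be as in \eqref{range}. At every irrational $\lambda>0$, the upper and lower right derivatives $D^+,D_+$ and the upper and lower left derivatives $D^-,D_-$ of $A_{k,l}$ are given in $[-\infty,\infty]$ by
\begin{equation}\label{dini}
\begin{aligned}
D^+&=\limsup s_J, &\qquad D_+&=\liminf\,(s_{J-1}-|t_J|),\\
D^-&=\limsup\,(s_{J-1}+|t_J|), & D_-&=\liminf s_J.
\end{aligned}
\end{equation}
\end{theo}

For $k=l=1$ one has $t_j=(-1)^{j+1}(\log q_{j+1})/(2\lambda q_j)+O(q_j^{-1/2})$. So Wilton's series governs the difference quotients of $A_{1,1}$ even where it diverges.

\medskip

We do not use functional equations for the Gauss map. We cut $A_{k,l}'$ into dyadic frequency blocks and evaluate each block on major and minor arcs. An analysis by scales, with wavelets, was applied to the Brjuno function by Jaffard and Martin \cite{JM}.

For $l=1$ the blocks come from the series $\sum\tau_{k+1}(n)\sin(2\pi n\lambda)/n$. It has been studied through continued fractions, in the context of Davenport's identities, in \cite{BT1} for $k=1$ and by Martin \cite{Ma} in general. The exponential sum estimates needed in this case are classical.

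The main difficulty is the case $k=l=2$, where the blocks are averages of $|\zeta(\frac12+it)|^4\lambda^{it}$. The theorem of Hughes and Young \cite{HY} covers the major arcs. On the minor arcs we face a weighted count of small values of the form $\lambda x_1x_2-x_3x_4$, of signature $(2,2)$. We follow the strategy of Eskin, Margulis and Mozes \cite{EMM}, made effective in \cite{LMW2}: pass to a space of lattices, then treat a compact part and the cusp separately. The deep input is the equidistribution theorem of Lindenstrauss, Mohammadi and Wang \cite{LMW1}. The pairs of horocycles that occur were considered by Blomer and Michel \cite{BlM} and by Burrin \cite{Bu}. Relating the fourth moment to exponential sums with coefficients $\tau_2(n)$ is an old idea of Titchmarsh (see \cite[Ch.~VII]{Ti}). A different question, the growth of unweighted correlations of dilates of $\Delta_2$, is treated in \cite{AMRS}.

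One would like to have Theorem \ref{T1} for all $k,l$, and we do not prove this. The mere finiteness of $A_{k,k}(1)$ for every $k$ would imply the Lindel\"of hypothesis \cite[Theorem 13.4]{Ti}. The first pair that we leave open is $(3,2)$, which involves a fifth moment of $\zeta$.

\medskip

The paper is organized as follows. Diophantine facts are collected in \S\ref{S2}. In \S\ref{S3} we study the primitives of $G+\W$. In \S\ref{S4} we give a general criterion for a function to be such a primitive. It is verified for $A_{k,1}$ in \S\ref{S5} and for $A_{2,2}$ in \S\S\ref{S6}--\ref{S7}. We conclude in \S\ref{S8}.

We write $e(x)=e^{2\pi ix}$ and $\tau=\tau_2$. The letter $I$ denotes a compact subinterval of $(0,\infty)$, and $\eps$ a small positive number. Implied constants may depend on $k,l,I,\eps$ and on the fixed smooth functions.

\section{Continued fractions and rational approximation}\label{S2}

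\subsection{Convergents}

For irrational $\lambda>0$, put $r_j=p_j/q_j$ and $y_j=|\lambda-r_j|$. Recall that
\begin{equation}\label{cf}
\lambda-r_j=(-1)^jy_j,\qquad
\frac1{2q_jq_{j+1}}<y_j<\frac1{q_jq_{j+1}},\qquad q_{j+2}\ge2q_j.
\end{equation}
By Legendre's theorem, a fraction that is not a convergent satisfies $|\lambda-r|\ge1/(2q^2)$. Distinct fractions with denominators below $2Q$ are at least $1/(4Q^2)$ apart, so
\begin{equation}\label{spacing}
\#\{r:\ q<2Q,\ |r-x|\le\ell\}\ll1+\ell Q^2\qquad(x\in\R,\ \ell>0).
\end{equation}

\subsection{Major and minor arcs}

Put $\eta=1/(100k)$ and let $T$ be large. We say that $\lambda$ lies on the \emph{major arc of $r$} if
\[
q\le T^\eta\quad\text{and}\quad|\lambda-r|\le T^{\eta-1}.
\]
These arcs are disjoint. If $\lambda$ lies on none of them, we call it \emph{$T$-minor}.

\begin{prop}\label{count}
Let $\lambda\in I$ be $T$-minor and let $M,\theta>0$. The number of $(m,n)\in\Z^2$ with $1\le m\le M$ and $|\lambda m-n|\le\theta$ is
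\[
\ll M\theta+MT^{-\eta}+\theta T^{1-\eta}.
\]
\end{prop}

\begin{proof}
The parallelogram $|m|\le M$, $|\lambda m-n|\le\theta$ has area $4M\theta$. Suppose that it contains two independent integer points. Triangulating the convex hull of its integer points then shows that there are $O(M\theta)$ of them.

Otherwise the points to be counted are positive multiples of one primitive vector $(q,p)$. Their number is at most $\min(M/q,\theta/|q\lambda-p|)$. By hypothesis, $q>T^\eta$ or $|q\lambda-p|>T^{\eta-1}$.
\end{proof}

\section{The function $\W$ and its mean local behaviour}\label{S3}

In this section $(Q_r)$ is any family satisfying (Q), and $G$ is any continuous real function on $(0,\infty)$.

\subsection{Large denominators}

The support of $\phi_r$ lies in $[3r/4,5r/4]$, so only fractions $r\asymp1$ matter on $I$. For these,
\begin{equation}\label{L1}
\int|\phi_r|\ll q^{-4+\eps},\qquad
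\phi_r'(x)\ll q^{-1+\eps}|x-r|^{-1-\eps}.
\end{equation}
For the second bound, note that $q^3\le|x-r|^{-1}$ on the support. By the first bound, the series $\W$ converges absolutely in $L^1(I)$. Let $\Upsilon$ be an indefinite integral of $G+\W$.

\begin{prop}\label{tail}
For fixed $\lambda>0$ and $h\to0$, we have
\[
\sum_{r:\ q^2|h|\ge1/8}\ \int_{\lambda-|h|}^{\lambda+|h|}|\phi_r|=o(h).
\]
\end{prop}

\begin{proof}
Only fractions with $|r-\lambda|\ll|h|$ contribute. By \eqref{spacing} and \eqref{L1}, those with $Q\le q<2Q$ give $O(|h|Q^{-2+\eps})$. It remains to sum over the dyadic $Q\gg|h|^{-1/2}$.
\end{proof}

\subsection{Behaviour of $\Upsilon$ near a rational number}

\begin{prop}\label{rat}
The relation \eqref{cusp} holds for $\Upsilon$.
\end{prop}

\begin{proof}
The integral $\int_r^{r+h}\phi_r$ is asymptotic to the right side of \eqref{cusp}. Let $r'\ne r$ have denominator $q'$. If $q'\ge q$, then $|r'-r|\ge q'^{-2}$, so the support of $\phi_{r'}$ is at distance at least $\frac34q'^{-2}$ from $r$. These fractions contribute $o(h)$ by Proposition \ref{tail}. The finitely many other relevant $\phi_{r'}$ are continuous at $r$, as is $G$, and they contribute $O(h)$.
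\end{proof}

\subsection{Behaviour of $\Upsilon$ near an irrational number}

Fix an irrational $\lambda>0$ and define $t_j,s_J$ as in the introduction. The ranges
\begin{equation}\label{HJ}
\frac1{8q_{J+1}^2}\le|h|\le\frac1{4q_J^2}
\end{equation}
cover a punctured neighbourhood of $0$, and shrink to $0$ as $J\to\infty$.

\begin{prop}\label{quot}
As $J\to\infty$, uniformly in the range \eqref{HJ},
\[
\frac{\Upsilon(\lambda+h)-\Upsilon(\lambda)}h=s_{J-1}+\mu_J(h)+o(1),
\qquad\text{where}\quad\mu_J(h)=\frac1h\int_\lambda^{\lambda+h}\phi_{r_J}.
\]
Moreover $\mu_J(h)\ll1/q_J$ for $1/(8q_J^2)\le|h|\le1/(4q_J^2)$.
\end{prop}

\begin{proof}
If $r$ is not a convergent, the support of $\phi_r$ is at distance at least $1/(4q^2)$ from $\lambda$. Proposition \ref{tail} disposes of these fractions, and also of the $r_j$ with $j>J$.

If $j<J$, then $|h|\le y_j/2$. By \eqref{cf} and \eqref{L1}, we have $\phi_{r_j}'\ll q_{j+1}^{3/2}$ between $\lambda$ and $\lambda+h$. Replacing the means of these $\phi_{r_j}$ by their values $t_j$ therefore costs $O(|h|q_J^{3/2})=o(1)$ in total. The mean of $G$ tends to $G(\lambda)$. The last assertion follows from \eqref{L1}.
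\end{proof}

\begin{prop}\label{Pdini}
The Dini derivatives of $\Upsilon$ at $\lambda$ are given by \eqref{dini}.
\end{prop}

\begin{proof}
Take $J$ large and write $r=r_J$, $q=q_J$, $y=y_J$ and $L_0=q^{1/(4d)}$. The leading coefficient $b$ of $Q_r$ is $\gg1/q$. So (Q) gives
\[
Q_r(u)\ll q^{-1/2}\ \ (0\le u\le L_0),\qquad
Q_r(u)\asymp bu^d,\ \ Q_r'(u)\asymp bu^{d-1}\ \ (u\ge L_0).
\]
Hence $\Phi(z)=Q_r(\max(L_0,\log(1/z)))$ is positive and non-increasing for $z>0$. The cutoff in $\phi_r$ equals $1$ for $|x-r|\le e^{-L_0}$, and therefore
\begin{equation}\label{model}
\phi_r(x)=-\sgn(x-r)\Phi(|x-r|)+O(q^{-1/2}).
\end{equation}
Put $L=\max(L_0,\log(1/y))$, $\gamma_J=\Phi(y)$ and $\eps_J=(1+\gamma_J)L_0^{-1/2}$. Then $t_J=(-1)^{J+1}\gamma_J+o(1)$. By the mean value theorem,
\begin{equation}\label{slow}
\Phi(uy)=\gamma_J\Big(1+O\big((1+|\log u|)^d/L\big)\Big)\qquad(u>0).
\end{equation}

Suppose that $J$ is odd, so that $r=\lambda+y$. Let $\mu^*(h)$ be the mean of the main term of \eqref{model} between $\lambda$ and $\lambda+h$. Thus $\mu_J=\mu^*+O(q^{-1/2})$. The monotonicity of $\Phi$ gives
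\[
0\le\mu^*(h)\le\gamma_J\ \ (h<0),\qquad
-\gamma_J\le\mu^*(h)\le\frac1y\int_0^y\Phi=\gamma_J+O(\eps_J)\ \ (h>0).
\]
For the lower bound when $h>0$, note that $\mu^*\ge0$ on $(0,2y]$ and $\mu^*(2y)=0$, and that the integrand is at least $-\gamma_J$ beyond $\lambda+2y$.

These bounds are nearly attained in the range \eqref{HJ}.
\begin{itemize}
\item For $|h|=1/(8q_{J+1}^2)\le y/4$, we have $\mu^*(h)=\gamma_J+O(\eps_J)$ by \eqref{slow}.
\item For $|h|=1/(4q^2)$, we have $\mu_J(h)\ll1/q$. If $L=L_0$, this value is also $-\gamma_J+O(\eps_J)$.
\item If $L>L_0$, then $h=Ly=Le^{-L}$ satisfies \eqref{HJ}, and by \eqref{slow}
\[
\mu^*(h)=-\frac1L\int_1^{L-1}\Phi(uy)\,du=-\gamma_J+O(\eps_J).
\]
\end{itemize}
The case of even $J$ follows by reflection. The extreme values of $\mu_J$ in the range \eqref{HJ} are therefore
\[
\begin{array}{c|cc|cc}
&\inf_{h>0}&\sup_{h>0}&\inf_{h<0}&\sup_{h<0}\\ \hline
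J\text{ odd}&-\gamma_J&\gamma_J&0&\gamma_J\\
J\text{ even}&-\gamma_J&0&-\gamma_J&\gamma_J
\end{array}
\]
with errors $O(\eps_J)$ in the entries $\pm\gamma_J$, and $o(1)$ in the entries $0$.

The errors $O(\eps_J)$ do not affect the limits. Along the indices with $\gamma_J\le L_0^{1/4}$ they tend to $0$. Also $t_j\ll q_j^{-1/2}(\log2q_{j+1})^d$, so $s_{J-1}\ll(\log q_J)^d$. Along the other indices, therefore, $s_{J-1}\pm\gamma_J$ tends to $\pm\infty$ with or without the error.

Proposition \ref{quot} now gives the stated values of $D_+$ and $D^-$, together with
\[
D^+=\limsup_{J\text{ odd}}s_J,\qquad D_-=\liminf_{J\text{ even}}s_J.
\]
The parity conditions can be dropped, because $(-1)^{J+1}t_J\ge-o(1)$.
\end{proof}

\subsection{Points of differentiability}

\begin{prop}\label{Pdiff}
The conclusions of Theorem \ref{T1} hold for $\Upsilon$.
\end{prop}

\begin{proof}
Rational points are covered by Proposition \ref{rat}, so let $\lambda$ be irrational. If $\sum t_j$ converges, the four quantities \eqref{dini} are finite and equal.

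Conversely, suppose that $\Upsilon$ has a finite approximate derivative on one side. A set of density $1$ on that side of $0$ meets the range $1/(8q_J^2)\le|h|\le1/(4q_J^2)$ for every large $J$. There the difference quotient is $s_{J-1}+o(1)$, by Proposition \ref{quot}. Hence $\sum t_j$ converges.

It remains to compare $\sum t_j$ with \eqref{series}. For large $j$,
\begin{equation}\label{tj}
t_j=(-1)^{j+1}\frac{c_{k,l}}{\lambda}\,\kappa(r_j)\frac{(\log q_{j+1})^d}{q_j}
+O\big(q_j^{-1+\eps}(\log q_{j+1})^{d-1}\big).
\end{equation}
If $\omega(q_j^3y_j)=1$, this follows from (Q), since $\log(1/y_j)=\log q_{j+1}+O(\log q_j)$ and $p_j=\lambda q_j+O(1/q_{j+1})$. Otherwise $q_{j+1}\ll q_j^2$, and both $t_j$ and the main term are $O(q_j^{-1+\eps})$.

If either series has bounded terms, then \eqref{tj} and $\kappa\ge1$ give $\log q_{j+1}\ll q_j^{1/d}$. The error in \eqref{tj} is then $O(q_j^{-1/d+\eps})$, which is summable. So the two series converge or diverge together.
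\end{proof}

\section{Summation of dyadic blocks}\label{S4}

Fix a smooth $w\ge0$, supported in $[\frac12,2]$, with $\sum_{j\in\Z}w(2^{-j}t)=1$ for $t>0$. From now on $T$ runs through $1,2,4,\dots$ The function $W(t)=\sum_Tw(t/T)$ vanishes for $t\le\frac12$ and equals $1$ for $t\ge1$.

\begin{prop}\label{meta}
Let $P_r$ be real polynomials such that the family $(\frac\pi2P_r)$ satisfies {\rm(Q)}. Let $\rho_r>0$ satisfy $\rho_r\asymp1$ for $r$ in any $I$. Put
\[
b_{r,T}(h)=\int_0^\infty P_r(\log t)\sin(\rho_rht)\,w(t/T)\frac{dt}t .
\]
Let $f$ be a continuous real function on $(0,\infty)$ with $f'=g_0+\sum_Tg_T$ in the sense of distributions, where $g_0$ and the $g_T$ are real and continuous. Suppose that for each $I$ there is $\delta>0$ such that, for $\lambda\in I$ and $T$ large,
\begin{itemize}
\item[i)] $g_T(\lambda)=-b_{r,T}(\lambda-r)+O(T^{-\delta})$ if $\lambda$ is on the major arc of $r$;
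\item[ii)] $g_T(\lambda)\ll T^{-\delta}$ if $\lambda$ is $T$-minor.
\end{itemize}
Then the conclusions of Theorem \ref{T2} hold for $f$, with
\[
Q_r(L)=\int_0^\infty P_r\big(L+\log(v/\rho_r)\big)\frac{\sin v}v\,dv .
\]
\end{prop}

\begin{proof}
The $Q_r$ satisfy (Q), because $\int_0^\infty v^{-1}\sin v\,dv=\pi/2$. Two integrations by parts give, for $r\asymp1$,
\begin{equation}\label{brT}
b_{r,T}(h)\ll q^{-1+\eps}(\log2T)^d(1+T|h|)^{-2}.
\end{equation}
Consider
\[
F_T(\lambda)=\sum_r\omega\big(q^3(\lambda-r)\big)\,b_{r,T}(\lambda-r).
\]
By \eqref{spacing}, at a given point each dyadic range of $q$ supplies $O(1)$ nonzero terms. So this series converges uniformly on $I$, and $F_T$ is continuous.

By \eqref{brT}, the terms with $q>T^\eta$ or $|\lambda-r|>T^{\eta-1}$ contribute $O(T^{-\eta/2})$. For large $T$ at most one term remains, and its cutoff equals $1$. Conditions i) and ii) thus give $g_T+F_T\ll T^{-\delta}+T^{-\eta/2}$ on $I$. Hence $\sum_T(g_T+F_T)$ is continuous.

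The term of index $r$ in $F_T$ has $L^1$ norm $\ll q^{-1+\eps}(\log2T)^d\min(q^{-3},T^{-1})$. This is summable over $r\asymp1$ and $T$, so in $\sum_TF_T$ we may sum over $T$ first. For $h\ne0$,
\[
\sum_Tb_{r,T}(h)=\sgn(h)\,Q_r\Big(\log\frac1{|h|}\Big)
-\int_0^1(1-W(t))P_r(\log t)\sin(\rho_rht)\frac{dt}t .
\]
The last integral is continuous in $h$, and is $O(q^{-1+\eps})$ for $|h|\le1$. Multiplied by the cutoffs and summed over $r$, these integrals again give a continuous function. Thus $-\sum_TF_T$ differs from $\W$ by a continuous function, and so does $f'$. In particular $f'$ is locally integrable, and $f$ is locally absolutely continuous.
\end{proof}

\section{The function $A_{k,1}$}\label{S5}

\subsection{Mellin transform and trigonometric series}

Recall that $\int_0^\infty\Delta_k(t)t^{-s-1}dt=\zeta(s)^k/s$ in the strip of absolute convergence provided by \eqref{Delta} (see \cite[Ch.~XII]{Ti}). By Fubini's theorem,
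\begin{equation}\label{mellin}
\int_0^\infty A_{k,l}(\lambda)\lambda^{-s-1}d\lambda=\frac{\zeta(1-s)^k\zeta(s)^l}{s(1-s)}.
\end{equation}
This holds for $0<\Re s<1/k$ if $l=1$, and for $\frac13<\Re s<\frac23$ if $k=l=2$.

In the rest of this section $l=1$ and $K=k+1$. We invert \eqref{mellin} on $\Re s=1/(4k)$ and move the line to $\Re s=-\frac14$. Both integrals converge absolutely, and the pole at $0$ gives a polynomial $\Pi(\log\lambda)$. On the new line we write $\zeta(s)=\chi(s)\zeta(1-s)$ and expand $\zeta(1-s)^K$ as a Dirichlet series. For $|\Re s|<1$,
\[
\int_0^\infty\Big(\frac y\pi\int_y^\infty\frac{\sin2\pi v}{v^2}dv\Big)y^{-s-1}dy
=\frac{(2\pi)^s\Gamma(1-s)\sin(\pi s/2)}{\pi s(1-s)}=\frac{\chi(s)}{s(1-s)}.
\]
Termwise inversion therefore yields
\[
A_{k,1}(\lambda)=\Pi(\log\lambda)+\frac\lambda\pi\sum_{n\ge1}\frac{\tau_K(n)}n\int_\lambda^\infty\sin(2\pi nv)\frac{dv}{v^2}.
\]
For $k=1$ this is an identity of \cite{BBLS}. The series $\sum\tau_K(n)\sin(2\pi nv)/n$ converges in $L^2(0,1)$. Hence $A_{k,1}'=g_0+\sum_Tg_T$, where $g_0$ is continuous and
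\[
g_T(\lambda)=-\frac1{\pi\lambda}\,\Im\sum_{n}\frac{\tau_K(n)}n\,e(n\lambda)\,w(n/T).
\]

\subsection{Estimation of the blocks}

\begin{prop}\label{Pk1}
The function $A_{k,1}$ satisfies the hypotheses of Proposition \ref{meta}, with $\rho_r=2\pi$.
\end{prop}

\begin{proof}
\emph{Minor arcs.} By Dirichlet's theorem there is $p/q$ with $q\le T^{1-\eta}$ and $|\lambda-p/q|\le T^{\eta-1}/q$. If $\lambda$ is $T$-minor, then $q>T^\eta$.

Let $x\le2T$. In a factorization $n_1\cdots n_K\le x$, single out the first largest factor. The others have product $m\le x^{1-1/K}$. When they are fixed, the chosen factor runs through an interval. Writing $\|\cdot\|$ for the distance to $\Z$, we get from \cite[Lemma 2.2]{Va}
\[
\sum_{n\le x}\tau_K(n)e(n\lambda)
\ll T^\eps\!\!\sum_{m\le(2T)^{1-1/K}}\!\!\min\Big(\frac Tm,\frac1{\|m\lambda\|}\Big)
\ll T^{2\eps}\Big(\frac Tq+T^{1-1/K}+q\Big).
\]
This is $O(T^{1-\eta/2})$, and partial summation gives ii).

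\emph{The polynomials.} We have
\[
D(s):=\sum_n\frac{\tau_K(n)e(nr)}{n^s}
=\sum_{1\le a_1,\dots,a_K\le q}e(ra_1\cdots a_K)\prod_{i=1}^Kz_{a_i}(s),
\]
where $z_a(s)=a^{-s}+q^{-s}\zeta(s,1+a/q)$. For $1\le\alpha\le2$, the function $\zeta(s,\alpha)-1/(s-1)$ is entire, and it is $O(|s|)$ for $\Re s\ge\frac12$. So $D(s)\ll(q|s|)^K$ for $\Re s\ge\frac12$, $|s-1|\ge\frac12$. Moreover
\[
z_a(s)=\frac1{q(s-1)}+z_a^*(s),
\]
where $z_a^*$ is entire and real on $\R$. Both summands are $O(q^\eps/a)$ on the circle $|s-1|=\eps$.

Expand the product accordingly. The term made up of the $z_{a_i}^*$ alone is entire. Every other term has a factor $1/(q(s-1))$ in some position $i$. Summing over $a_i$ replaces this factor and the exponential by $1/(s-1)$, under the condition $q\mid\prod_{j\ne i}a_j$. The resulting sum has real Laurent coefficients, and on the circle it is
\[
\ll q^{k\eps}\sum_{n\le q^k,\ q\mid n}\frac{\tau_k(n)}n\ll q^{-1+K\eps}.
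\]
Since $\eps$ is arbitrary, $M_r(L)=\Res_{s=1}D(s)e^{(s-1)L}$ is a real polynomial with coefficients $O(q^{-1+\eps})$. It has degree $k$, and by \eqref{kappa1} its leading coefficient is $\kappa(r)/(k!\,q)$. We take $P_r=M_r/(\pi r)$. Then $(\frac\pi2P_r)$ satisfies (Q).

\emph{Major arcs.} Let $\lambda=r+h$ be on the major arc of $r$, and let $v(t)=e(ht)w(t/T)/t$. Integration by parts gives
\[
\int_0^\infty v(t)t^{s-1}dt\ll T^{\Re s-1}(T^\eta/|s|)^{K+2}\qquad(\tfrac12\le\Re s\le2).
\]
By Mellin inversion and a shift to $\Re s=\frac12$,
\[
\sum_n\tau_K(n)e(nr)v(n)=\int_0^\infty M_r(\log t)v(t)\,dt+O\big(T^{-1/2+(2K+2)\eta}\big).
\]
The error is $O(T^{-1/4})$. Taking imaginary parts and using $1/\lambda=1/r+O(T^{\eta-1})$, we obtain i).
\end{proof}

\section{The function $A_{2,2}$ and the fourth moment of $\zeta$}\label{S6}

Now $k=l=2$ and $\eta=1/200$. By \eqref{mellin} and the Weyl bound $\zeta(\frac12+it)\ll(1+|t|)^{1/6+\eps}$,
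\[
A_{2,2}(\lambda)=\frac1{2\pi}\int_\R\frac{|\zeta(\frac12+it)|^4}{\frac14+t^2}\,\lambda^{1/2+it}\,dt,
\]
with absolute convergence. Insert $1=1-W(|t|)+\sum_Tw(|t|/T)$ and differentiate each term. Since $(\frac12+it)/(\frac14+t^2)=i/t+O(t^{-2})$, we get $A_{2,2}'=g_0+\sum_Tg_T$, where $g_0$ is continuous and
\[
g_T(\lambda)=-\frac{\Im\M(T,\lambda)}{\pi\sqrt\lambda},\qquad
\M(T,\lambda)=\int_0^\infty|\zeta(\tfrac12+it)|^4\lambda^{it}w(t/T)\frac{dt}t .
\]

\subsection{The formula of Hughes and Young}

Let $pq\le T^{1/6}$ and $T^{2/3}\le T_0\le T$. Let $v\ge0$ be smooth and supported in $[T/2,4T]$, with $v^{(j)}\ll_jT_0^{-j}$ for all $j\ge0$. Theorem 1.1 of \cite{HY}, with the shifts tending to $0$, states that
\begin{multline}\label{HY}
\int|\zeta(\tfrac12+it)|^4r^{it}v(t)\,dt
=\frac1{\sqrt{pq}}\int M_r(\log t)v(t)\,dt\\
+O\big(T^{3/4+\eps}(pq)^{7/8}(T/T_0)^{9/4}\big).
\end{multline}
As is noted after that theorem, its six main terms combine by \cite[Lemma 2.5.1]{CFKRS} into a contour integral. With $\Sigma=z_1+z_2-z_3-z_4$, and small circles around $0$ as contours, it reads
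\[
M_r(L)=\frac1{4(2\pi i)^4}\oint\!\cdots\!\oint
B_r(z)\,Z(z)\Big(\frac{e^L}{2\pi}\Big)^{\Sigma/2}\prod_{j=1}^4\frac{dz_j}{z_j^4},
\]
where
\begin{align*}
Z(z)&=\frac{\prod_{i\le2<j}\zeta(1+z_i-z_j)}{\zeta(2+\Sigma)}\prod_{i<j}(z_i-z_j)^2,\\
B_r(z)&=\prod_{\varpi\mid pq}
\frac{\sum_{j\ge0}\sigma_{z_1,z_2}(p_\varpi\varpi^j)\,\sigma_{-z_3,-z_4}(q_\varpi\varpi^j)\,\varpi^{-j}}
{\sum_{j\ge0}\sigma_{z_1,z_2}(\varpi^j)\,\sigma_{-z_3,-z_4}(\varpi^j)\,\varpi^{-j}}.
\end{align*}
Here $\sigma_{\alpha,\beta}(n)=\sum_{ab=n}a^{-\alpha}b^{-\beta}$, and $p_\varpi,q_\varpi$ are the $\varpi$-parts of $p,q$.

\subsection{Major arcs}

\begin{prop}\label{Pmajor}
Put $P_r=M_r/(\pi p)$ and $\rho_r=1/r$. Then $(\frac\pi2P_r)$ satisfies {\rm(Q)}, and condition i) of Proposition \ref{meta} holds for $A_{2,2}$.
\end{prop}

\begin{proof}
Let $|z_j|\le\eps\le\frac18$. Each denominator in $B_r$ is the Euler factor of the quotient of zeta functions in $Z$, so it has modulus $\gg1$. If $\varpi^\nu\|pq$, the numerator is $\ll(\nu+1)\varpi^{\nu\eps}$. Hence $B_r(z)\ll(pq)^{2\eps}$, and the coefficients of $M_r$ satisfy the same bound.

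The functions $B_r$ and $Z$ are holomorphic near $0$ and have real Taylor coefficients. We have $B_r(0)=\kappa(r)$, and $Z$ vanishes to order $8$ at $0$. The integral extracts a Taylor coefficient of total degree $12$. So $M_r$ is a real polynomial of degree at most $4$, and its coefficient of $L^4$ is $\kappa(r)$ times an absolute constant. Taking $r=1$ and comparing with Ingham's formula for the fourth moment \cite[Ch.~VII]{Ti}, we see that this constant is $1/(2\pi^2)$. This proves the first assertion.

Let $\lambda$ be on the major arc of $r$, and take $T_0=T^{1-\eta}$. The function $v(t)=(T/t)w(t/T)(\lambda/r)^{it}$ is a linear combination of three admissible nonnegative weights. Thus \eqref{HY} gives
\[
\M(T,\lambda)=\frac1{\sqrt{pq}}\int_0^\infty M_r(\log t)(\lambda/r)^{it}w(t/T)\frac{dt}t+O(T^{-1/5}).
\]
Finally, $t\log(\lambda/r)=t(\lambda-r)/r+O(T^{2\eta-1})$ and $(\lambda pq)^{-1/2}=p^{-1}(1+O(T^{\eta-1}))$. Condition i) follows.
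\end{proof}

\section{The fourth moment on the minor arcs}\label{S7}

This section proves the following estimate.

\begin{prop}\label{Pminor}
There is $\delta>0$ such that $\M(T,\lambda)\ll T^{-\delta}$ for all $T$-minor $\lambda\in I$.
\end{prop}

We first set out the tools. Let $\Lat=SL_2(\R)/SL_2(\Z)$ be the space of unimodular lattices in $\R^2$, with its invariant probability measure. The \emph{height} $H(\Lambda)$ is the inverse of the length of a shortest nonzero vector of $\Lambda$. It is at least $(3/4)^{1/4}$, and the sets $\{H\le Y\}$ are compact.

Siegel's formula states that for $f\in L^1(\R^2)$ the mean of $\sum_{z\in\Lambda\setminus\{0\}}f(z)$ over $\Lat$ is $\int f$. In particular $\{H>Y\}$ has measure $O(Y^{-2})$. We put
\[
a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},
\]
so that $a(y)u(x)=u(xy)a(y)$. Lie derivatives refer to the left action. We let $SL_2(\R)$ act diagonally on $\Lat^2$, and we write
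\[
\xi_\lambda=(\Z^2,a(1/\lambda)\Z^2)\in\Lat^2.
\]

\subsection{Divisor sums as functions of a lattice}

\begin{prop}\label{poisson}
Let $v\in C_c^\infty(0,\infty)$. There is a smooth function $E$ on $\Lat$, of mean zero, such that
\[
\sum_n\frac{\tau(n)}{\sqrt n}e(nx)v(n/y)=E\big(a(y)u(x)\Z^2\big)\qquad(x\in\R,\ y>0).
\]
The function $E$ and each of its iterated Lie derivatives are $O(H\log2H)$.
\end{prop}

\begin{proof}
Choose a smooth $\psi$ on $(0,\infty)$ with $\psi(t)+\psi(1/t)=1$ and $\psi(t)=0$ for $t\ge2$. Then $\tau(n)=2\sum_{bb'=n}\psi(b/b')$. Apply Poisson summation in $b'$, with dual variable $c$, and substitute $t=bb'/y$ in the integrals. The sum becomes
\[
\sum_{b\ge1}\sum_{c\in\Z}f\big(\sqrt y\,(c+bx),\,b/\sqrt y\big),
\]
where
\[
f(z_1,z_2)=\frac2{z_2}\int_0^\infty\frac{v(t)}{\sqrt t}\,\psi\Big(\frac{z_2^2}t\Big)e\Big(\frac{tz_1}{z_2}\Big)dt\qquad(z_2>0).
\]
We set $f=0$ for $z_2\le0$, and take $E(\Lambda)=\sum_{z\in\Lambda\setminus\{0\}}f(z)$.

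The function $f$ vanishes for large $z_2$. By integration by parts, its partial derivatives of order $j$ are $\ll_{j,B}z_2^{-1-j}(1+|z_1|/z_2)^{-B}$ for every $B$. So $f$ is smooth on $\R^2\setminus\{0\}$, and these derivatives are $\ll|z|^{-1-j}(1+|z|)^{-3}$. Each iterated Lie derivative of $E$ is therefore
\[
\ll\sum_{z\in\Lambda\setminus\{0\}}|z|^{-1}(1+|z|)^{-3}.
\]
As in Proposition \ref{count}, the disc $|z|\le\varrho$ contains $O(\varrho^2+H\varrho)$ nonzero lattice points, and it contains none if $\varrho<1/H$. Dyadic summation gives the bound $H\log2H$.

Finally, $\int_\R f(z_1,z_2)\,dz_1=0$ by Fourier inversion, since $v$ vanishes near $0$. By Siegel's formula, $E$ has mean zero.
\end{proof}

\subsection{Equidistribution}

We use \cite[Theorem 1.1]{LMW1} for the lattice $SL_2(\Z)\times SL_2(\Z)$. It provides constants $C_0\ge1$, $c_0>0$ and a Sobolev norm $\Sob$ with the following property.
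\begin{quote}
Let $\xi$ lie in a fixed compact subset of $\Lat^2$, let $R$ be large enough in terms of that set, and let $y\ge R^{C_0}$. Then either
\[
\Big|\int_0^1\varphi(a(y)u(x)\xi)\,dx-\int_{\Lat^2}\varphi\Big|\le\Sob(\varphi)R^{-c_0}
\qquad\text{for all }\varphi\in C_c^\infty(\Lat^2),
\]
or $\xi$ is within distance $R^{C_0}(\log y)^{C_0}/y$ of a point whose diagonal orbit is periodic, of volume at most $R$.
\end{quote}
Distances and volumes come from a right-invariant metric on $SL_2(\R)^2$.

Suppose that the orbit of $(h_0\Z^2,h_1\Z^2)$ is periodic. Then $h_0^{-1}h_1$ commensurates $SL_2(\Z)$. Hence it equals $M/\sqrt n$, where $M$ is a primitive integer matrix of determinant $n$. By the Smith normal form, the stabilizer is conjugate to $\Gamma_0(n)$. So the volume of the orbit is $\gg n$.

\begin{prop}\label{equi}
Put $\beta=c_0\eta/(8C_0)$. Let $T$ be large, let $\lambda\in I$ be $T$-minor, and let $T^{1-\eta/8}\le N\le T^2$. For every interval $J\subset[0,2T^{\eta/8}]$ and every $\varphi\in C_c^\infty(\Lat^2)$,
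\[
\int_J\varphi\big(a(N)u(x)\xi_\lambda\big)dx
=|J|\int_{\Lat^2}\varphi+O\big((1+|J|)\Sob(\varphi)T^{-\beta}\big).
\]
\end{prop}

\begin{proof}
It is enough to treat $J=[x_0,x_0+\ell]$ with $1\le\ell\le2$ and $x_0\ll T^{\eta/8}$. Indeed, a longer interval splits into such intervals, and a shorter one is the difference of two of them. With $g=a(1/\ell)u(x_0)$, the integral is
\[
\ell\int_0^1\varphi\big(a(N\ell)u(x)\,g\xi_\lambda\big)dx .
\]
The lattices $u(x_0)\Z^2$ and $u(x_0)a(1/\lambda)\Z^2=a(1/\lambda)u(\lambda x_0)\Z^2$ are periodic in $x_0$. So $g\xi_\lambda$ lies in a compact set depending only on $I$. We apply the quoted theorem with $R=T^{\eta/(8C_0)}$. Its first alternative is our assertion.

Suppose that the second alternative holds. The nearby point can be written as $(\gamma_0g\Z^2,\gamma_1ga(1/\lambda)\Z^2)$, with $\gamma_i=\mathrm{Id}+O(T^{-1+\eta/4}(\log T)^{C_0})$. The entries of $g^{\pm1}$ are $O(T^{\eta/8})$. So there is an integer matrix $M$, of determinant $n\ll R$, such that
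\[
M/\sqrt n=g^{-1}\gamma_0^{-1}\gamma_1g\,a(1/\lambda)=a(1/\lambda)+O\big(T^{-1+2\eta/3}\big).
\]
It follows that $1\le M_{11}\ll\sqrt R$ and $M_{22}/M_{11}=\lambda+O(T^{-1+2\eta/3})$. For large $T$ this contradicts the assumption that $\lambda$ is $T$-minor.
\end{proof}

\subsection{Reduction to a correlation of divisor sums}

From now on $T$ is large, $\lambda\in I$ is $T$-minor, and $0<\eps<\eta/100$.

We start from a standard approximate functional equation. For large $t$, put
\[
\Xi(s)=\zeta(\tfrac12+s+it)^2\,\zeta(\tfrac12+s-it)^2\,(t/2\pi)^{2s}.
\]
Cauchy's theorem gives
\[
\Xi(0)=\frac1{2\pi i}\int_{(1/100)}\big(\Xi(s)+\Xi(-s)\big)e^{s^2}\frac{ds}s .
\]
The part $|\Im s|>\log t$ is negligible. On the rest of the line, the functional equation and Stirling's formula give $\Xi(-s)=\Xi(s)(1+O(t^{-1}\log^2t))$, and the Weyl bound gives $\Xi(s)\ll t^{7/10}$. We replace $\Xi(-s)$ by $\Xi(s)$ and move to $\Re s=1$. The residues at $\frac12\pm it$ are negligible. Thus
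\[
|\zeta(\tfrac12+it)|^4=2\sum_{m,n}\frac{\tau(m)\tau(n)}{\sqrt{mn}}\Big(\frac mn\Big)^{it}V\Big(\frac{4\pi^2mn}{t^2}\Big)+O(t^{-1/4}),
\]
where $V(y)=\frac1{2\pi i}\int_{(1)}y^{-s}e^{s^2}ds/s$. We have $y^jV^{(j)}(y)\ll_{j,B}(1+y)^{-B}$ for all $j,B\ge0$.

Substitute this in $\M(T,\lambda)$, put $t=2\pi nx$, and split $x$ dyadically. We obtain $\M(T,\lambda)=2\sum_{X\in2^\Z}\M_X+O(T^{-1/4})$, where
\[
\M_X=\sum_{m,n}\frac{\tau(m)\tau(n)}{\sqrt{mn}}\int_0^\infty
e\Big(nx\log\frac{\lambda m}n\Big)V\Big(\frac m{nx^2}\Big)
w\Big(\frac{2\pi nx}T\Big)w\Big(\frac xX\Big)\frac{dx}x .
\]
Here $n\asymp N:=T/X$, so $X\ll T$. By integration by parts, the integral is
\[
\ll_B\big(1+T|\log(\lambda m/n)|\big)^{-B}\big(1+mn/T^2\big)^{-B}.
\]
At a total cost $O(T^{-1})$, we may therefore keep only the terms with
\begin{equation}\label{near}
X\ge T^{-\eps},\qquad|\lambda m-n|\le T^\eps/X .
\end{equation}
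This leaves $O(\log T)$ values of $X$. Proposition \ref{count} and the divisor bound give
\begin{equation}\label{largeX}
\M_X\ll T^{2\eps}(X^{-1}+T^{-\eta}),
\end{equation}
which suffices when $X>T^{\eta/8}$.

We now assume that $T^{-\eps}\le X\le T^{\eta/8}$. Under \eqref{near} we have $\lambda m/n=1+O(T^{\eps-1})$, whence
\[
nx\log\frac{\lambda m}n=x(\lambda m-n)+O(T^{2\eps-1}),\qquad
V\Big(\frac m{nx^2}\Big)=V\Big(\frac1{\lambda x^2}\Big)+O(T^{\eps-1}).
\]
These errors contribute $O(T^{5\eps-1})$.

Let $w_1\in C_c^\infty(0,\infty)$ equal $1$ on $[\frac14,4]$. Inserting the factor $w_1(2\pi\lambda mx/T)$ changes nothing. We can then remove the second condition in \eqref{near}, again by integration by parts in $x$. The variables $m$ and $n$ are now separated.

Let $E_0$ and $E_1$ be the functions that Proposition \ref{poisson} attaches to $w$ and $w_1$. We have shown that
\begin{equation}\label{MX}
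\M_X=\int_0^\infty V\Big(\frac1{\lambda x^2}\Big)w\Big(\frac xX\Big)\,
\overline{E_0(\Lambda_0(x))}\,E_1(\Lambda_1(x))\frac{dx}x+O(T^{-1/2}),
\end{equation}
where, with $y=T/(2\pi x)\asymp N$,
\[
\Lambda_0(x)=a(y)u(x)\Z^2,\qquad\Lambda_1(x)=a(y/\lambda)u(\lambda x)\Z^2 .
\]
Note that $(\Lambda_0(x),\Lambda_1(x))=a(y)u(x)\xi_\lambda$.

\subsection{Contribution of the cusp}

Write $H_i(x)=H(\Lambda_i(x))$, so that $\frac12<H_i\ll\sqrt N$. Let $\nu$ be the measure $dx/X$ on $[X/2,2X]$.

\begin{prop}\label{Pcusp}
For $Y\ge2$, we have
\[
\int_{\max(H_0,H_1)>Y}H_0H_1\,d\nu\ll T^{\eps}\big(Y^{-1/2}+T^{-\eta/2}\big).
\]
\end{prop}

\begin{proof}
We first show that, for $U\ge\frac12$,
\begin{equation}\label{dist}
\nu(H_i>U)\ll U^{-2},\qquad
\nu(H_0>U,\,H_1>U)\ll T^\eps U^{-2}\big(U^{-2}+T^{-\eta}\big).
\end{equation}
Put $\varrho=1/(U\sqrt N)$. If $H_0(x)>U$, there is a nonzero integer pair $(b,c)$ with
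\[
0\le b\ll\sqrt N/U,\qquad|bx-c|\ll\varrho .
\]
Since $\varrho\ll T^{-1/3}$ and $X\ge T^{-\eps}$, we have $b,c\ge1$ and $c\asymp bX$. Likewise $H_1(x)>U$ gives a pair $(b',c')$ satisfying the same size conditions, with $|b'\lambda x-c'|\ll\varrho$.

For each $b$ there are $O(bX)$ values of $c$, and each pair confines $x$ to a set of $\nu$-measure $O(\varrho/(bX))$. The same holds for $(b',c')$. This gives the first bound in \eqref{dist}.

For the second, suppose that $B\le\max(b,b')<2B$, where $B\ll\sqrt N/U$. Then
\[
1\le b'c\ll B^2X,\qquad|\lambda b'c-bc'|\ll B\varrho .
\]
By Proposition \ref{count} and the divisor bound, the number of possible quadruples $(b,c,b',c')$ is
\[
\ll T^{\eps/2}\big(B^3X\varrho+B^2XT^{-\eta}+B\varrho\,T^{1-\eta}\big).
\]
Each confines $x$ to a set of $\nu$-measure $O(\varrho/(BX))$. The total measure is thus
\[
\ll T^{\eps/2}\big(B^2\varrho^2+B\varrho\,T^{-\eta}+\varrho^2NT^{-\eta}\big).
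\]
As $B\varrho\ll U^{-2}$ and $\varrho^2N=U^{-2}$, summing over dyadic $B$ proves \eqref{dist}.

Now divide the domain of integration into $O(\log^2T)$ sets on which
\[
U<\min(H_0,H_1)\le2U,\qquad U'<\max(H_0,H_1)\le2U',
\]
with $U'\gg Y$. If $U\le\sqrt Y$, the first bound in \eqref{dist} shows that such a set contributes $\ll U/U'\ll Y^{-1/2}$. If $U>\sqrt Y$, we take the geometric mean of the first bound at $U'$ and the second at $U$. The contribution is then $\ll T^{\eps/2}(U^{-1}+T^{-\eta/2})$.
\end{proof}

\subsection{Proof of Proposition \ref{Pminor}}

Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $Y\ge2$, put
\[
E_i^Y=E_i\,\vartheta(H/Y),\qquad
\varphi(\Lambda,\Lambda')=\overline{E_0^Y(\Lambda)}\,E_1^Y(\Lambda').
\]
Where $H>1$, the shortest vector is unique up to sign. So $H$ is smooth there, with Lie derivatives $O(H)$. Hence $\varphi\in C_c^\infty(\Lat^2)$, and its iterated Lie derivatives are $O(Y^3)$.

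Since $E_i$ has mean zero, the mean of $E_i^Y$ is $O(Y^{-1}\log Y)$. Therefore $\int\varphi\ll Y^{-1}$.

By Propositions \ref{poisson} and \ref{Pcusp}, replacing $E_i$ by $E_i^Y$ in \eqref{MX} costs $O(T^{2\eps}(Y^{-1/2}+T^{-\eta/2}))$. The remaining integral is
\begin{equation}\label{compact}
\frac1X\int_{X/2}^{2X}\varphi_x\big(a(N)u(x)\xi_\lambda\big)dx,
\end{equation}
where
\[
\varphi_x(\xi)=\frac Xx\,V\Big(\frac1{\lambda x^2}\Big)w\Big(\frac xX\Big)\,
\varphi\Big(a\Big(\frac X{2\pi x}\Big)\xi\Big).
\]
The matrices $a(X/(2\pi x))$ stay in a compact set, and both heights are $O(Y)$ on the support of $\varphi_x$. So there is an absolute constant $C_1\ge3$ such that
\[
\Sob(\varphi_x)\ll Y^{C_1},\qquad
\sup_\xi|\partial_x\varphi_x(\xi)|\ll Y^{C_1}/X,\qquad
\int_{\Lat^2}\varphi_x\ll Y^{-1}.
\]

Cut $[X/2,2X]$ into $\lceil T^{\beta/2}\rceil$ equal intervals. On each of them, freeze the subscript of $\varphi_x$ at an endpoint and apply Proposition \ref{equi}. Then \eqref{compact} is
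\[
\ll Y^{C_1}T^{-\beta/2}+Y^{-1}+X^{-1}(T^{\beta/2}+X)Y^{C_1}T^{-\beta}
\ll Y^{-1}+Y^{C_1}T^{\eps-\beta/2}.
\]
Taking $Y=T^{\beta/(4C_1)}$, we find for $T^{-\eps}\le X\le T^{\eta/8}$ that
\[
\M_X\ll T^{2\eps}\big(T^{-\beta/(8C_1)}+T^{-\eta/2}\big).
\]
The constants $\beta$ and $C_1$ do not depend on $\eps$. We use \eqref{largeX} for the larger $X$, sum over the $O(\log T)$ values of $X$, and take $\eps$ small enough. Proposition \ref{Pminor} follows.\qed

\section{Conclusion of the proofs}\label{S8}

The hypotheses of Proposition \ref{meta} hold for $A_{k,1}$ by Proposition \ref{Pk1}. They hold for $A_{2,2}$ by Propositions \ref{Pmajor} and \ref{Pminor}. This proves Theorem \ref{T2}.

We may therefore take $\Upsilon=A_{k,l}$ in \S\ref{S3}. Proposition \ref{rat} gives \eqref{cusp}, Proposition \ref{Pdini} gives Theorem \ref{T3}, and Proposition \ref{Pdiff} gives Theorem \ref{T1}.\qed

\end{document}
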